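\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{Unbounded multiplicity in dimensions $2\le N\le 7$ for an elliptic problem with a singular nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent On a ball of dimension $2\le N\le7$ and with $f\equiv1$, the MEMS problem $-\Delta u=\lam f(x)(1-u)^{-2}$ has arbitrarily many solutions for suitable voltages $\lam$. We prove that this phenomenon, found by Joseph and Lundgren, does not depend on symmetry. On every smooth strictly star-shaped domain, in each of these dimensions, and for every $m$, the continuous positive profiles $f$ which give at least $m$ solutions on some interval of voltages contain an open dense set. Hence the number of solutions is unbounded for a generic profile. The main difficulty is that for $N\ge3$ the touchdown set, or its tangent cones, may have non-isolated singularities. We show that in this situation a uniformly small change of $f$ gives the linearized operator a kernel of any prescribed dimension, and we turn this kernel into solutions by a Borsuk--Ulam argument.
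\end{abstract}

\tableofcontents

\section{Introduction}
We are interested in the number of solutions of
$$
\left\{\begin{array}{ll}-\Delta u=\dfrac{\lam f(x)}{(1-u)^2}&\hbox{in }\Omega,\\[2mm] 0<u<1&\hbox{in }\Omega,\\ u=0&\hbox{on }\partial\Omega,\end{array}\right.\eqno{(S)_\lam}
$$
on a smooth bounded domain $\Omega\subset\R^N$. Here $u$ is the deflection of an electrostatically actuated membrane, $\lam>0$ measures the voltage and $f>0$ is the permittivity profile. Solutions are taken in $W^{2,q}(\Omega)$ for a fixed $q>N$, so they are classical when $f$ is H\"older continuous. A solution is \emph{nondegenerate} if $-\Delta-2\lam f(1-u)^{-3}$ has trivial kernel in $H^1_0(\Omega)$. The following is known.

\medskip\noindent{\bf Theorem A.} {\em Let $2\le N\le7$ and let $f$ be smooth and positive on $\bar\Omega$.
\begin{enumerate}
\item {\rm\cite{GG}} There is $\lam^*\in(0,\infty)$ such that $(S)_\lam$ is solvable exactly when $\lam\le\lam^*$.
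\item {\rm\cite{EGG,E}} Solutions of bounded Morse index stay uniformly below $1$. A second solution exists for $\lam$ in an interval $(\lam_2^*,\lam^*)$.
\item {\rm\cite{EG}} There is a curve of solutions along which $\max u\to1$, and it has infinitely many turning points or infinitely many bifurcation points.
\item {\rm\cite{JL,GW1}} If $\Omega$ is a ball and $f\equiv1$, this curve oscillates around a limiting voltage, and the number of solutions tends to infinity as $\lam$ approaches that voltage.
\end{enumerate}}

\noindent For $N=1$ and for $N\ge8$ the radial problem has at most two solutions. The compactness theorem of Esposito, Ghoussoub and Guo \cite{EGG} was a first step towards deciding whether the radial diagram persists for general domains and profiles, a question stated explicitly in \cite{EG}. Results like item 3 go back to Dancer \cite{D1,D2}; see also \cite{GW2,GLWZ}. They do not imply high multiplicity, because a curve can fold infinitely often and still meet each level of $\lam$ at most three times. Later work has described stable solutions \cite{BC} and the size of the touchdown set \cite{DWW,WZ}. As far as we know, the multiplicity in item 4 has remained open on general domains.

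\medskip\noindent Our main result establishes it for generic profiles, in the full range of dimensions. We call $\Omega$ \emph{strictly star-shaped} if $x\cdot\nu>0$ on $\partial\Omega$ for some choice of the origin. Let $\mathcal F$ be the set of positive functions in $C(\bar\Omega)$, with the uniform norm.

\begin{thm}\label{main}
Assume $2\le N\le7$ and let $\Omega$ be strictly star-shaped. Let $\mathcal O_m$ be the set of $f\in\mathcal F$ such that, for all $\lam$ in some nonempty open interval, $(S)_\lam$ has at least $m$ nondegenerate solutions with $\max u>1-\frac1m$. Then $\mathcal O_m$ is open and dense in $\mathcal F$ for every $m\ge 1$. In particular, for $f$ in a dense $G_\delta$ subset of $\mathcal F$,
$$\sup_{\lam>0}\ \#\{\hbox{solutions of }(S)_\lam\}=+\infty.$$
\end{thm}

\noindent Every smooth bounded convex domain is covered. Star-shapedness serves only to prevent touchdown as $\lam\to0$.

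The proof starts from a \emph{touchdown sequence}, that is, solutions $u_n$ of $(S)_{\lam_n}$ with $\lam_n\to\lam>0$ and $\max u_n\to1$. Its \emph{blow-up limits} are the locally uniform subsequential limits of $r_n^{-2/3}(1-u_n(x_n+r_nx))$ with $r_n\to0$.

\begin{thm}\label{alt}
Let $N\ge2$. For $f$ in a residual subset of the positive functions in $C^\infty(\bar\Omega)$, every touchdown sequence has a subsequence with one of the following properties.
\begin{itemize}
\item[\rm(R)] $1-u_n$ converges uniformly to a function $v$ with exactly one zero $x_0$, and $|x-x_0|^{-2/3}v(x)$ has a positive limit at $x_0$.
\item[\rm(C)] Some blow-up limit is a cylinder. That is, after a rotation it equals $|x'|^{2/3}h(x'/|x'|)$ for $(x',y)\in\R^d\times\R^{N-d}$, where $2\le d\le N-1$ and $h$ is smooth and positive.
\end{itemize}
\end{thm}

\begin{thm}\label{pert}
Assume $2\le N\le7$, let $f$ be smooth and positive, and consider a touchdown sequence. Let $\eta>0$ and $k\geq1$.
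\begin{enumerate}
\item In case {\rm(R)} there is a profile $\tilde f$ with $\|\tilde f-f\|_{L^\infty}<\eta$ for which $(S)_\lam$ has infinitely many solutions.
\item In case {\rm(C)} there are $n$ and a profile $\tilde f$ with $\|\tilde f-f\|_{L^\infty}<\eta$ for which $(S)_{\lam_n}$ has a solution whose linearized operator has a $k$-dimensional kernel.
\end{enumerate}
\end{thm}

\noindent Case (R) reproduces the radial mechanism by a gluing argument. The index count behind Theorem \ref{alt} is modelled on the theory of minimal hypersurfaces with isolated singularities \cite{CHS,LW}.

Case (C) is the heart of the paper. We have no description of $u_n$ near the axis of the cylinder, and no bound on the inverse of its linearized operator. Away from the axis, however, the linearized equation is a Helmholtz equation on hyperbolic space. A small resonant oscillation of $f$ acts on it as a spherical mirror, in the manner of the potentials of von Neumann and Wigner \cite{NW}, and this mirror can trap any number of modes. Spectral averaging, as in \cite{AM}, controls the unknown exterior. The transversality principle of Arnold and Colin de Verdi\`ere \cite{CdV} then makes the trapped modes exact.

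The perturbation used in case (C) is small only in the uniform norm. We do not decide whether the multiplicity is unbounded for a given profile such as $f\equiv1$, nor whether a generic profile has infinitely many solutions at a single voltage.

\medskip\noindent Section 2 contains three lemmas on changes of the profile. Section 3 is devoted to the blow-up analysis. In Section 4 we prove Theorem \ref{alt} and treat case (R), while case (C) occupies Section 5. Theorem \ref{main} is deduced in Section 6. A global gradient estimate is proved in the Appendix.

\section{Perturbations of the profile}
We set $v=1-u$ and $F=\lam f$, and allow any $F\in L^\infty(\Omega)$ with positive infimum:
$$\Delta v=Fv^{-2},\quad v>0\ \hbox{ in }\Omega,\qquad v=1\ \hbox{ on }\partial\Omega.\eqno{(P_F)}$$
The linearized operator is $L=-\Delta-V$, where $V=2Fv^{-3}=2\Delta v/v$. Conversely, given $V\in L^\infty$ with positive infimum, let $v_V$ solve $\Delta v=\frac12Vv$ with $v=1$ on $\partial\Omega$. Then $v_V$ solves $(P_{F_V})$ with $F_V=\frac12Vv_V^3$, and its linearized operator is $-\Delta-V$. So we may prescribe $V$, provided we control $v_V$.

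\begin{lem}\label{barrier}
Let $v=v_V$. Suppose that $|V'-V|\le\eta_sV$ on $\{2^s\le v<2^{s+1}\}$ for each $s\in\mathbb Z$, and that $\eta=\sum\eta_s\le\frac19$. Then $|v_{V'}/v-1|\le9\eta$, and therefore $|F_{V'}/F_V-1|\le C\eta$ with $C$ universal.
\end{lem}
\begin{proof}
The function $\Phi(v)=\sum\eta_s2^sv/(2^s+v)$ is concave and $0\le\Phi\le\eta v$. Hence
$$\Big(\Delta-\frac V2\Big)\Phi(v)\le-\frac V2(\Phi-v\Phi')=-\frac{Vv}2\sum\frac{\eta_s2^sv}{(2^s+v)^2}\le-\frac19|V'-V|v.$$
Thus $v+9\Phi(v)$ is a supersolution and $v-9\Phi(v)$ is a subsolution for $\Delta-\frac12V'$.
\end{proof}

We call a function \emph{rough} if there is a ball $B\subset\Omega$ such that the function does not agree a.e.\ with a continuous function on any nonempty open subset of $B$. Note that $V$ is rough if and only if $F_V$ is. Rough profiles are a device to obtain transversality, and they will be smoothed at the end.

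\begin{lem}\label{nondeg}
Let $F$ be rough and let $(P_F)$ have $m$ distinct solutions. Then there are arbitrarily small $G\in C(\bar\Omega)$ such that $(P_{F+G})$ has $m$ nondegenerate solutions, arbitrarily close to the given ones.
\end{lem}
\begin{proof}
{\bf Step 1.} Let $v_1,\dots,v_l$ be distinct solutions for a rough profile $F'$, and let $\phi_i\in\ker L_i$. We claim that $\sum\phi_iv_i^{-2}=0$ forces all $\phi_i=0$. If $\sum\phi_iv_i^{-p}=0$ on $B$ with $p>0$, taking the Laplacian shows that $(p+2)F'\sum\phi_iv_i^{-p-3}$ agrees a.e.\ on $B$ with a continuous function. By roughness, $\sum\phi_iv_i^{-p-3}=0$ on $B$. So the sum vanishes for $p=2,5,8,\dots$. By unique continuation, the values $v_i(x)$ are distinct on a dense subset of $B$. A Vandermonde determinant gives $\phi_i=0$ on $B$, and hence on $\Omega$.

{\bf Step 2.} By Step 1, the tuples $(G,v_1,\dots,v_m)$, with $G\in C(\bar\Omega)$ and $v_i$ distinct solutions of $(P_{F+G})$, form a Banach manifold. The projection $\pi$ onto $G$ is Fredholm, and $\ker d\pi=\bigoplus\ker L_i$. In a small neighborhood of the given tuple, pick a point where $\dim\ker d\pi$ is minimal, and therefore locally constant. Suppose that this dimension is positive. By the rank theorem, the fiber of $\pi$ contains a regular curve along which the range $T$ of $d\pi$ is constant. Along a short arc of it, some component $v_i(t)$ is injective and has $\dot v_i(t)\ne0$. The functions $\dot v_i(t)v_i(t)^{-2}$ annihilate $T$, and they are linearly independent by Step 1. This is impossible, since $T$ has finite codimension.
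\end{proof}

A space of functions with basis $\phi_1,\dots,\phi_k$ has \emph{independent products} if the functions $\phi_a\phi_b$, $a\le b$, are linearly independent. We use the following form of the Borsuk--Ulam theorem \cite{V}. If $(\mathbb Z/2)^e$ acts freely on a compact $(l-1)$-connected manifold, and acts linearly on $\R^l$ with no nonzero fixed vector, then every continuous equivariant map from the manifold to $\R^l$ has a zero.

\begin{lem}\label{BU}
Let $m=2^e\geq4$ and $k\ge m(m+1)/2$. Suppose that $\ker(-\Delta-V)$ has dimension $k$ and independent products. Then there are arbitrarily small $W\in C(\bar\Omega)$ such that $(P_{F_{V+W}})$ has $m$ distinct solutions, arbitrarily close to $v_V$.
\end{lem}
\begin{proof}
The Lyapunov--Schmidt reduction around $v_{V+W}$ turns $(P_{F_{V+W}})$ into an equation
$$A(W)\xi+Q(\xi,W)=0,\qquad\xi\in\R^k.$$
Here $A(W)$ is symmetric, $A(0)=0$ and $A'(0)W=-(\int W\phi_a\phi_b)_{a,b}$, while $Q$ and $\partial_WQ$ are $O(|\xi|^2)$. Since the products are independent, we can restrict $W$ to a finite-dimensional space on which $W\mapsto A(W)$ is a local diffeomorphism onto the symmetric matrices. We take $A$ as the parameter.

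Let $X$ be a $k\times m$ matrix with orthonormal columns $X_i$. For small $s>0$, let $Y=Y(X,A)$ be the matrix with columns $s^{-1}Q(sX_i,A)$. By the contraction principle, the equation
$$A=-YX^T-XY^T+\tfrac12X(X^TY+Y^TX)X^T$$
has a unique small symmetric solution $A(X)=O(s)$. It is continuous in $X$ and invariant under permutations of the columns. It satisfies
$$AX+Y=XZ(X),\qquad Z(X)=\tfrac12(X^TY-Y^TX).$$
Index the columns by $(\mathbb Z/2)^e$, acting on itself by translation. Then $Z$ is an equivariant map from the Stiefel manifold, which is $(k-m-1)$-connected, to the skew $m\times m$ matrices. Any two indices are exchanged by some translation, so no nonzero skew matrix is fixed. Hence $Z(X)=0$ for some $X$. Then $sX_1,\dots,sX_m$ all solve the reduced equation with $A=A(X)$.
\end{proof}

\section{Blow-up analysis}
In this section $f$ is smooth and positive. The next estimate is proved in the Appendix. Its interior version for constant $f$ is due to D\'avila, Wang and Wei \cite{DWW}.

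\begin{prop}\label{grad}
There is $C=C(\Omega,f)$ such that $v^{1/2}|\nabla v|\le C$ in $\Omega$ for all solutions of $(P_{\lam f})$ and all $\lam>0$.
\end{prop}

\begin{lem}\label{exist}
If $\Omega$ is strictly star-shaped, there is a touchdown sequence.
\end{lem}
\begin{proof}
The Leray--Schauder degree equals $1$ at $\lam=0$, and there are no solutions for large $\lam$. So there are solutions with $\min v_n\to0$ and $\lam_n\to\lam\ge0$. Let $M_n=\int_\Omega\lam_nfv_n^{-2}=\int_{\partial\Omega}|\nabla v_n|$. The Pohozaev identity reads
$$\frac12\int_{\partial\Omega}|\nabla v_n|^2\,x\cdot\nu+\frac{N-2}2\int_\Omega|\nabla v_n|^2=\lam_n\int_\Omega(Nf+x\cdot\nabla f)(v_n^{-1}-1).$$
With the Cauchy--Schwarz inequality it gives $M_n^2\le C(\lam_nM_n)^{1/2}$. If $\lam=0$, then $\int|\nabla v_n|^2\le M_n\to0$. By Proposition \ref{grad} we would have $v_n\to1$ uniformly, which is false.
\end{proof}

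Put $\beta_d=\frac23(d-\frac43)$. The function $r^{2/3}h(\theta)$ solves $\Delta v=v^{-2}$ in $\R^d\setminus\{0\}$ exactly when
\begin{equation}\label{link}
\Delta_{S^{d-1}}h+\beta_dh=h^{-2},\qquad h>0.
\end{equation}
Dividing by $h$ and taking averages over the sphere, we find
\begin{equation}\label{mean}
\overline{h^{-3}}=\beta_d+\overline{|\nabla\log h|^2}.
\end{equation}
The restriction on the dimension enters only through the inequality
\begin{equation}\label{dim}
2\beta_d>\tfrac14(d-2)^2\qquad\hbox{for }2\le d\le7.
\end{equation}

A \emph{conical solution} is a function $0\le v\in C(\bar\Omega)$ with a finite nonempty zero set $\{x_i\}$, which solves $(P_{\lam f})$ away from this set, and such that $r^{-2/3}v(x_i+r\theta)$ converges uniformly to a positive function as $r\to0$. By elliptic estimates this limit is a constant multiple of a solution $h_i$ of (\ref{link}) with $d=N$.

\begin{prop}\label{dich}
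If a touchdown sequence does not satisfy {\rm(C)}, a subsequence of $v_n$ converges uniformly to a conical solution.
\end{prop}
\begin{proof}
By Proposition \ref{grad} we may assume that $v_n\to v$ uniformly, and the zero set of $v$ is a nonempty compact subset of $\Omega$. Fix a small $r_0$ and a point $x_0$ near this set. The function $h(t,\theta)=e^{-2t/3}v_n(x_0+e^t\theta)$ satisfies, with $F=\lam_nf$,
\begin{equation}\label{EF}
h_{tt}+(N-\tfrac23)h_t+\Delta_\theta h+\beta_Nh=Fh^{-2}.
\end{equation}
Hence
$$\frac d{dt}\int_{S^{N-1}}\Big(\frac{h_t^2-|\nabla_\theta h|^2+\beta_Nh^2}2+\frac Fh\Big)=-\Big(N-\frac23\Big)\int_{S^{N-1}}h_t^2+O(e^t)\int_{S^{N-1}}\frac1h.$$
For $\frac13v_n(x_0)^{3/2}\le e^t\le3r_0$ the function $h$ is bounded, by Proposition \ref{grad}. Testing the equation with a cut-off function, and with $v_n$ times a cut-off function, bounds the integrals of $h^{-2}$ and $|\nabla h|^2$ over unit $t$-intervals in this range. Therefore
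$$\int_{v_n(x_0)^{3/2}<|x-x_0|<r_0}\frac{|(x-x_0)\cdot\nabla v_n-\frac23v_n|^2}{|x-x_0|^{N+4/3}}\le C.$$
This bound and the bound on $h^{-2}$ are scale invariant. They pass to $v$ and to every blow-up limit, at each of their zeros. So the tangent functions at such zeros are nonzero and homogeneous of degree $\frac23$. By a diagonal argument they are themselves blow-up limits.

Suppose that a tangent function of $v$ has a zero $x\ne0$. A tangent function at $x$ is then invariant under translations along $x$. Repeating this, we reach a blow-up limit $|x'|^{2/3}h(x'/|x'|)$ with $h>0$ and $x'\in\R^d$, $1\le d\le N-1$. The value $d=1$ is excluded because $t^{2/3}$ is concave. So (C) holds, contrary to the assumption.

Thus all tangent functions of $v$ are positive away from the origin. It follows that $v$ is comparable to $|x-x_0|^{2/3}$ near each zero $x_0$, and that the zeros are finite in number. Equation (\ref{EF}) for $v$ is an analytic equation of gradient type, up to an exponentially small error, and its trajectory is precompact as $t\to-\infty$. By Simon's theorem \cite{S} such a trajectory converges.
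\end{proof}

\section{Conical touchdown}
\subsection{Generic conical solutions}
\begin{lem}\label{index}
Let $h$ solve (\ref{link}) with $d=N$, and let $\kappa_*=-\frac13(N-\frac73)$. Then $-\Delta_\theta-2h^{-3}$ has at least $N+1$ eigenvalues $\le\kappa_*$. If $h$ is not constant, it has at least $N+2$.
\end{lem}
\begin{proof}
The derivatives $\partial_i(r^{2/3}h)$ give $N$ independent eigenfunctions with eigenvalue $\kappa_*$. The first eigenvalue is simple, so $\kappa_1<\kappa_*$.

For $N\ge3$ we use Hersch's argument \cite{H,EI}. There is a conformal diffeomorphism of $S^{N-1}$ whose components are orthogonal to the first eigenfunction. Its mean energy density is at most $N-1$, by H\"older's inequality. If $h$ is not constant, (\ref{mean}) gives
$$\kappa_2\le N-1-2\,\overline{h^{-3}}<N-1-2\beta_N=\kappa_*.$$

For $N=2$ the function $h$ must be constant. Otherwise $h'$ is an eigenfunction with eigenvalue $\frac49>\kappa_*\ge\kappa_3$, so it has at least four zeros. But $z=hh'$ solves $z''+(\frac{16}9-h^{-3})z=0$, so its zeros are more than $3\pi/4$ apart.
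\end{proof}

\noindent{\bf Proof of Theorem \ref{alt}:} Call a conical solution \emph{bad} if it has more than one zero, or if some $h_i$ is not constant. By Proposition \ref{dich} it suffices to show that the profiles admitting a bad solution, for some $\lam>0$, form a meager set.

Let $(f_0,\lam_0,v_0)$ be bad, with zeros $x_1,\dots,x_s$, and let $r$ be the distance to the zeros. Choose $\gamma\in(\frac13,\frac23)$ so that $\gamma(\gamma+N-2)$ is not an eigenvalue of any $-\Delta_\theta-2h_i^{-3}$. Let $n_i$ be the number of eigenvalues below this value, which exceeds $\kappa_*$. Set
\begin{equation}\label{XY}
X=\{w:\ r^{l-\gamma-N/2}D^lw\in L^2\hbox{ for }l\le2,\ w|_{\partial\Omega}=0\},\qquad Y=\{g:\ r^{2-\gamma-N/2}g\in L^2\}.
\end{equation}
By the theory of Lockhart and McOwen \cite{LM}, the linearized operator $L:X\to Y$ at $v_0$ is Fredholm, and its index is smaller than the index for the dual weight $2-N-\gamma$ by the number $2\sum n_i$ of indicial roots in between. The two indices are opposite, by duality. So $\operatorname{ind}L=-\sum n_i$, and $\sum n_i\ge sN+2$ by Lemma \ref{index}.

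For small $\xi\in\R^{sN}$ let $\Theta_\xi(x)=x+\sum\chi_i(x)\xi_i$, where the cut-offs $\chi_i$ have small supports and equal $1$ near $x_i$. Let $\mathcal Z$ be the set of $(f,\lam,\xi,v)$ such that $v$ solves $(P_{\lam f})$ away from its zeros and
$$\|f-f_0\|_{C^2}+|\lam-\lam_0|+|\xi|\le\eps,\qquad|v\circ\Theta_\xi-v_0|\le\eps r^{2/3}.$$
For small $\eps$, the projection of $\mathcal Z$ onto $f$ is closed, by elliptic estimates. We show that it has empty interior.

Take two elements of $\mathcal Z$, and let $\dot f,\dot\lam,\dot\xi,w$ be the differences of their components $f,\lam,\xi,v\circ\Theta_\xi$. Then $w\in X$. The maps $\Theta_\xi$ are translations near the zeros, so subtracting the pulled-back equations gives
\begin{equation}\label{diff}
\|Lw+T\dot\xi+(\dot\lam f_0+\lam_0\dot f)v_0^{-2}\|_Y\le o(1)\big(\|w\|_X+|\dot\xi|+|\dot\lam|+\|\dot f\|_{C^1}\big)
\end{equation}
as $\eps\to0$, where $T:\R^{sN}\to Y$ is a fixed linear map. Choose a finite-dimensional space $P\subset C_c^\infty(\Omega\setminus\{x_i\})$ such that $LX+v_0^{-2}P=Y$. For $\dot f\in P$, the linear map on the left of (\ref{diff}) is onto, and its kernel has dimension
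$$\dim P+sN+1-\sum n_i<\dim P.$$
Fix $\eps$ small. By (\ref{diff}), on each slice $\mathcal Z\cap\{f\in f_1+P\}$ a projection onto this kernel is injective, with Lipschitz inverse. So the profiles of the slice form a null subset of $f_1+P$, and the projection of $\mathcal Z$ has empty interior.

Finally, record a bad solution by $f$, $\lam$, its zeros, $v\in C(\bar\Omega)$ and the functions $r^{-2/3}v(x_i+r\theta)\in C([0,\varrho]\times S^{N-1})$, with $\varrho$ small and rational. For given $s$ and $\varrho$ these data lie in a separable metric space, and $\mathcal Z$ contains all bad solutions near its center. So countably many sets $\mathcal Z$ contain all bad solutions.\qed

\subsection{A radial touchdown point}
The next result contains the first part of Theorem \ref{pert}.

\begin{prop}\label{radial}
Assume $2\le N\le7$ and {\rm(R)}. There are rough profiles $F$, arbitrarily close to $\lam f$ in $L^\infty$, for which $(P_F)$ has a sequence of solutions with $\min v\to0$.
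\end{prop}
\begin{proof}
{\bf Step 1.} Let $x_0=0$ and let $v_*=cr^{2/3}$ be the tangent cone. Interpolating between $v$ and $v_*$ in a small annulus, we may assume that $v=v_*$ near $0$. Then $F:=v^2\Delta v$ is uniformly close to $\lam f$ and is constant near $0$. These properties survive small modifications of $v$ with compact support in $\Omega\setminus\{0\}$.

The indicial roots of $v_*$ are $1-\frac N2\pm i\omega$ on radial functions, with $\omega>0$ by (\ref{dim}). They are $-\frac13$ and $\frac73-N$ on spherical harmonics of degree one. In each higher degree one root exceeds $\frac23$ and the other is below $-\frac23$, because $2N-3\beta_N=\frac83>0$.

Take $\gamma=\frac12$ in (\ref{XY}), and let $\mathcal X=X\oplus\operatorname{span}\{\chi\,\partial_iv_*\}$, where $\chi$ is a radial cut-off at $0$. Then $L:\mathcal X\to Y$ has index $-1$, and it is symmetric by Green's formula. We claim that $L$ can be made injective. Among the small smooth modifications of $v$, choose one for which $\dim\ker L$ is minimal, and let $\phi\in\ker L$. For $v_t=ve^{t\zeta}$ with $\zeta\in C_c^\infty(\Omega\setminus\{0\})$, the dimension of the kernel is constant for small $t$. So there are $\phi_t\in\ker L_t$ converging to $\phi$, and $\int(V_t-V)\phi_t\phi=0$. Since $\partial_tV_t|_{t=0}=2v^{-2}\dv(v^2\nabla\zeta)$, we obtain
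$$\dv\big(v^2\nabla(\phi/v)^2\big)=0\quad\hbox{in }\Omega\setminus\{0\}.$$
The function $(\phi/v)^2\ge0$ vanishes on $\partial\Omega$ together with its gradient. By Hopf's lemma $\phi=0$, as claimed.

Now add to $v$ a small function, supported away from $0$ and $\partial\Omega$, whose Laplacian is bounded and rough. Then $F$ is rough and $L$ is still injective. Let $\Upsilon$ be a functional on $Y$ whose kernel is $L\mathcal X$, and fix $G\in C_c^\infty(\Omega\setminus\{0\})$ with $\Upsilon(G)=1$. We take $\chi$ supported where $v=v_*$, with $\chi=1$ on a ball $B_\varrho$.

{\bf Step 2.} Let $U$ be the entire radial solution of $\Delta U=F(0)U^{-2}$ with $U(0)=1$, and let $U_\eps=\eps^{2/3}U(\cdot/\eps)$. In the variables of (\ref{EF}), $U$ spirals into a stable focus \cite{JL}. So, smoothly on compact sets away from $0$,
$$U_\eps-v_*=a_\eps(\phi_\eps+o(1)),\qquad\phi_\eps=r^{1-N/2}\cos\big(\omega\log(r/\eps)+\varphi\big),\qquad a_\eps=A\eps^{N/2-1/3},$$
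for some constants $A>0$ and $\varphi$. Put $v_\eps=v+\chi(U_\eps-v_*)$, and let $\Delta_\xi$ be the pull-back of $\Delta$ by $x\mapsto x+\chi(x)\xi$. We solve for $(\psi,\xi,t)$ the problem
\begin{equation}\label{glue}
\Delta_\xi(v_\eps+\psi)-F(v_\eps+\psi)^{-2}=tG,\qquad\psi|_{\partial\Omega}=0,\quad\psi(0)=0,\quad\nabla\psi(0)=0.
\end{equation}
Its linear part is the problem, of index zero,
\begin{equation}\label{lin}
-\Delta\psi-2Fv_\eps^{-3}\psi-L(\chi\,\xi\cdot\nabla v_*)+tG=g,
\end{equation}
with the same side conditions. We claim that, uniformly for small $\eps$,
\begin{equation}\label{apriori}
\sup\frac{|\psi|}{(r+\eps)^{2/3}}+|\xi|+|t|+\|\psi\|_{W^{2,q}(\Omega\setminus B_\varrho)}\le C\Big(\sup_{B_\varrho}(r+\eps)^{4/3}|g|+\|g\|_{L^q(\Omega\setminus B_\varrho)}\Big).
\end{equation}
It suffices to bound the first three terms. Suppose that their sum is $1$, while $\eps$ and the norm of $g$ tend to $0$. The limit of (\ref{lin}) in $\Omega\setminus\{0\}$ has only the trivial solution, by Step 1. So the supremum tends to $1$ and is attained at points $x_\eps\to0$. We rescale by $|x_\eps|+\eps$.

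If $|x_\eps|/\eps\to\infty$, we get a nonzero solution of the linearized equation at $v_*$ which is bounded by $r^{2/3}$ on $\R^N\setminus\{0\}$. The list of indicial roots excludes this. Otherwise we get a nonzero solution of the linearized equation at $U$, bounded by $(1+r)^{2/3}$ and vanishing at $0$ together with its gradient. Its components of degrees $0$ and $1$ vanish, by uniqueness for the radial equations. In higher degrees, Sturm comparison shows that the quotient of the regular radial solution by $U'$ is positive and increasing. As $U'$ is of order $r^{-1/3}$, this solution follows the larger indicial root and grows faster than $r^{2/3}$. So these components vanish too, and (\ref{apriori}) is proved.

{\bf Step 3.} The error $\Delta v_\eps-Fv_\eps^{-2}=-a_\eps(L(\chi\phi_\eps)+o(1))$ is supported in a fixed annulus, and $v_\eps$ is comparable to $(r+\eps)^{2/3}$. By (\ref{apriori}) and the contraction principle, (\ref{glue}) has a solution $(\psi_\eps,\xi_\eps,t_\eps)$ of size $O(a_\eps)$, which depends continuously on $\eps$. Divide by $a_\eps$, pass to the limit along subsequences and apply $\Upsilon$. This gives
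$$t_\eps/a_\eps=-\Upsilon\big(L(\chi\phi_\eps)\big)+o(1).$$
The main term is a sinusoid in $\log\eps$, and it is not identically zero. Indeed, otherwise both $\chi r^{1-N/2}\cos(\omega\log r)$ and $\chi r^{1-N/2}\sin(\omega\log r)$ could be corrected by elements of $\mathcal X$ to solutions of $L\phi=0$ vanishing on $\partial\Omega$. Green's formula outside small balls would then force the Wronskian of these two radial functions to vanish, which it does not. Hence $t_\eps=0$ along a sequence $\eps\to0$. Each such $\eps$ gives a solution of $(P_F)$ which takes the value $\eps^{2/3}$.
\end{proof}

\section{Cylindrical touchdown}
Here we prove the following form of the second part of Theorem \ref{pert}.

\begin{prop}\label{cyl}
Assume $N\le7$ and {\rm(C)}. Given $k\ge1$ and $\eta>0$, there are arbitrarily large $n$ and a rough potential $V$ such that
$$|F_V/(\lam_nf)-1|+|v_V/v_n-1|<\eta\quad\hbox{in }\Omega,$$
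and $\ker(-\Delta-V)$ has dimension $k$ and independent products.
\end{prop}

\subsection{The model operator}
Lemma \ref{barrier} and the conclusion are unaffected by dilations and by multiplying $v$ by a constant. So we may assume that $\Delta v_n=F_nv_n^{-2}$ on domains $\Omega_n$ exhausting $\R^N$, and that locally uniformly
$$F_n\to1,\qquad v_n\to v_*=r^{2/3}h(\theta).$$
Here $x=(r\theta,y)\in\R^d\times\R^j$, $j=N-d\ge1$, and $h$ solves (\ref{link}). The convergence is smooth on $\{r>0\}$, where $V_n=2F_nv_n^{-3}\to V_*=2h^{-3}r^{-2}$.

With the metric $r^{-2}dx^2$, the set $\{r>0\}$ is $\HH^{j+1}\times S^{d-1}$. Let $\rho$ be the hyperbolic distance from $(r,y)=(1,0)$, so that $2\cosh\rho=(1+r^2+|y|^2)/r$. For any function $b$,
\begin{equation}\label{conj}
r^{\frac{N+2}2}\Big(-\Delta-V_*-\frac b{r^2}\Big)\big(r^{-\frac{N-2}2}\Phi\big)=\Big(-\Delta_\HH-\frac{j^2}4+J-b\Big)\Phi,\qquad J=-\Delta_\theta-\frac2{h^3}+\frac{(d-2)^2}4.
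\end{equation}
Let $\nu_0<\nu_1\le\dots$ be the eigenvalues of $J$, with orthonormal eigenfunctions $e_i$. By (\ref{mean}) and (\ref{dim}), $\nu_0=-\omega^2$ with $\omega>0$.

A \emph{channel} is a triple $a=(\ell,Y,i)$, where $Y$ runs through an orthonormal basis of the spherical harmonics of degree $\ell$ on $S^j$. We write $|a|=1+\ell+|\nu_i|^{1/2}$. When $b=b(\rho)$, the function $\Phi=(\sinh\rho)^{-j/2}u(\rho)Ye_i$ is annihilated by (\ref{conj}) exactly when
\begin{equation}\label{ode}
u''=\Big(\frac{\mu(\mu-1)}{\sinh^2\rho}+\nu_i-b\Big)u,\qquad\mu=\ell+\frac j2.
\end{equation}
We always take $|b|$ smaller than $1$ and than every positive $\nu_i$. Fix $\rho_1\in(0,1)$ so small that (\ref{conj}) is uniformly coercive on $H^1_0(\{\rho<\rho_1\})$, and let $K=\{\rho<\rho_1/2\}$. Let $u_a$ be the solution of (\ref{ode}) which is of order $\rho^\mu$ at $0$ and has $u_a(\rho_1)=1$, and let $\Phi_a$ be the corresponding function. For large $|a|$, the function $u_a$ increases on $(0,\rho_1)$ and the coefficient in (\ref{ode}) exceeds $c|a|^2$ on $(\rho_1/2,\rho_1)$. Hence
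\begin{equation}\label{small}
\|\Phi_a\|_{L^2(K)}\le Ce^{-c|a|}.
\end{equation}

We also define a turning point $\rho_a$. If $\nu_i>0$, set $\rho_a=\infty$. If $\nu_i\le0$, let $\rho_a$ be the least $\rho\ge\rho_1$ with $\mu(\mu-1)\le(\omega^2+1)\sinh^2\rho$. Then, uniformly in $a$,
\begin{equation}\label{incr}
u_a(\rho')\ge c\,u_a(\rho)>0\qquad\hbox{for }\rho_1\le\rho\le\rho'\le\rho_a.
\end{equation}
For $\nu_i\le0$ this follows from convexity. For $\nu_i>0$ it follows from Sturm comparison with the case $\ell=\nu_i=b=0$, whose regular solution is positive and comparable to $\rho$ on $[\rho_1,\infty)$. Beyond $\rho_a$, the first term in (\ref{ode}) is $O(e^{-2(\rho-\rho_a)})$.

Let $i=0$ and let $b$ be supported in $[0,1]$. Writing $u_\ell$ for $u_a$, we have $u_\ell=A_\ell\sin(\omega\rho+\vartheta_\ell(b))+o(1)$ at infinity. The amplitude $|A_\ell|$ is comparable to $|u_\ell(\rho_a)|+|u_\ell'(\rho_a)|$, uniformly in $\ell$. We regard the phase $\vartheta_\ell(b)$ as an element of $\R/\pi\mathbb Z$.

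\begin{lem}\label{phase}
There are an arbitrarily small $b_0\in L^\infty(0,1)$, degrees $\ell_1,\dots,\ell_k$ with $\ell_{p+1}>2\ell_p$, a phase $\vartheta$ and $c>0$ such that
$$\vartheta_{\ell_p}(b_0)=\vartheta\quad\hbox{for all }p,\qquad|\vartheta_\ell(b_0)-\vartheta|\ge c(1+\ell)^{-2}\quad\hbox{for all other }\ell.$$
\end{lem}
\begin{proof}
For two potentials $b,\tilde b$, the Wronskian gives
$$\omega A_\ell\tilde A_\ell\sin(\vartheta_\ell-\tilde\vartheta_\ell)=\int_0^1(b-\tilde b)u_\ell\tilde u_\ell.$$
The functions $u_\ell^2$ vanish to different orders at $0$. So any finite number of the phases define a submersion. For large $\ell$, the function $u_\ell$ grows by a factor $e^{c\ell}$ on $(1,2)$. So the same identity gives $|\vartheta_\ell(b)-\vartheta_\ell(0)|\le Ce^{-c\ell}$, uniformly in $b$. When $b=0$, the function $u_{\ell+1}$ is a multiple of $u_\ell'-\mu\coth\rho\,u_\ell$. Hence $\vartheta_{\ell+1}(0)-\vartheta_\ell(0)=-\arctan(\omega/\mu)$, and every tail of the sequence $\vartheta_\ell(0)$ is dense in $\R/\pi\mathbb Z$.

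Suppose that $\ell_1,\dots,\ell_p$ have a common phase for some small $b$. By the submersion property there is a curve $b^\vartheta$ near $b$, defined for $\vartheta$ in an interval $I$, along which these phases all equal $\vartheta$. Choose $\ell_{p+1}$ very large, with $\vartheta_{\ell_{p+1}}(0)$ in the middle third of $I$. The intermediate value theorem gives $\vartheta\in I$ with $\vartheta_{\ell_{p+1}}(b^\vartheta)=\vartheta$. By induction we reach $p=k$.

By the Borel--Cantelli lemma, almost every $\vartheta$ in the last interval $I$ satisfies $|\vartheta-\vartheta_\ell(0)|\ge\ell^{-2}$ for all large $\ell$. Fix such a $\vartheta$. The required lower bound then holds for large $\ell$, uniformly in $b$. By the submersion property, the finitely many remaining phases can be moved off $\vartheta$ while the $k$ chosen ones stay fixed.
\end{proof}

We fix $b_0$, and let $E$ be the finite set of channels $(\ell_p,Y,0)$. For $g\in L^\infty(K)$ we consider the symmetric matrix $M(g)=(\int_Kg\,\Phi_a\Phi_{a'})_{a,a'\in E}$. Integrals are taken with respect to the metric $r^{-2}dx^2$.

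\begin{lem}\label{trans}
There is $g_0\in L^\infty(K)$ such that $\ker M(g_0)$, seen as a space of functions on $K$, has dimension $k$ and independent products.
\end{lem}
\begin{proof}
The products $u_{\ell_p}u_{\ell_{p'}}$, $p\le p'$, vanish to different orders at $0$. So there are bounded functions $\alpha_p$ on $(0,\rho_1/2)$ such that $\int\alpha_pu_{\ell_p}^2=1$ and $\alpha_p$ is orthogonal to all the other products. Take $g_0=\sum\alpha_p(\rho)\zeta_p$, with $\zeta_p$ a function on $S^j$. Then $M(g_0)$ is block diagonal, with blocks $(\int_{S^j}\zeta_pYY')$. If $\zeta$ approximates a point mass, the matrix $(\int\zeta YY')$ in degree $\ell_p$ has a simple largest eigenvalue $\kappa_p$. With $\zeta_p=\kappa_p-\zeta$, each block has a one-dimensional kernel. The products of the resulting $k$ functions are independent because their radial factors are.
\end{proof}

\subsection{The mirror}
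Let $\delta>0$ be small, and set
$$\Lambda=\delta^{-3/2},\qquad R=\delta^{-3/4}+O(1),\qquad b=b_0+\delta\sin\big(2\omega(\rho-R)\big)\,1_{\{\rho\ge R\}}.$$
The number $R$ is specified below. From now on, constants may depend on $b_0$ and $E$, but not on $\delta$ or $n$.

Consider the Mathieu equation $u''=(\nu_i-\delta\sin2\omega s)u$, of period $\pi/\omega$, for the finitely many $\nu_i\le0$. If $\nu_0<\nu_i<0$, the trace of its monodromy matrix lies in $(-2,2)$ for small $\delta$. The same holds if $\nu_i=0$. Indeed, otherwise there would be a positive Floquet solution, and averaging $(\log u)''+((\log u)')^2=-\delta\sin2\omega s$ would give a contradiction. In these cases the transfer matrices over lengths up to $\Lambda$ are $O(\Lambda)$.

For $\nu_0=-\omega^2$, variation of constants shows that the monodromy matrix in the variables $(\omega u,u')$ is
$$-\Big(I+\frac{\pi\delta}{4\omega^2}\operatorname{diag}(1,-1)+O(\delta^2)\Big).$$
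It has an expanding and a contracting eigenvector, which are almost orthogonal. We choose $R$ so that the data of $\sin(\omega\rho+\vartheta)$ at $\rho=R$ lie along the contracting one. Let $\eps$ be the contraction factor over the full periods in $[R,\Lambda]$. Then $\log(1/\eps)$ is comparable to $\delta^{-1/2}$. So, for every fixed $C$,
\begin{equation}\label{scales}
\Lambda^C\eps\to0,\qquad e^{-R}\eps^{-C}\to0\qquad\hbox{as }\delta\to0.
\end{equation}

\begin{lem}\label{green}
If $a\in E$, then $|u_a|\le C\eps$ on $[\Lambda-1,\Lambda]$. If $a\notin E$, there is a solution $\hat u_a$ of (\ref{ode}) on $[\rho_1,\Lambda]$ such that $u_a'\hat u_a-u_a\hat u_a'=1$ and
$$|\hat u_a|\le\Lambda^C\ \hbox{ if }\ell\le\Lambda^2,\qquad|\hat u_a|\le e^{C\Lambda}\ \hbox{ if }\ell>\Lambda^2.$$
\end{lem}
\begin{proof}
Suppose first that $\ell\le\Lambda^2$ and $\nu_i\le0$. Then $\rho_a=O(\log\Lambda)$, and the transfer matrices of (\ref{ode}) on $[\rho_a,R]$ are $O(R)$. On $[R,\Lambda]$, equation (\ref{ode}) differs from the Mathieu equation by a potential of size $O(\Lambda^4e^{-2R})$. By (\ref{scales}), the transfer matrices of the two equations differ there by $O(\eps^2)$. For $a\in E$, the data of $u_a$ at $R$ are contracting up to an error $O(e^{-2R})$. This proves the first statement.

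For $a\notin E$, let $\bar\rho=\min(\rho_a,\Lambda)$. Put $\hat u_a(\rho)=u_a(\rho)\int_\rho^{\bar\rho}u_a^{-2}$ on $[\rho_1,\bar\rho]$, and continue it with the data $(0,-1/u_a(\bar\rho))$ at $\bar\rho$. By (\ref{incr}), $|\hat u_a|\le C\Lambda$ up to $\bar\rho$, and these data are bounded. This settles the case $\nu_i>0$. Beyond $\bar\rho$ the coefficient in (\ref{ode}) is uniformly bounded, which gives the bound $e^{C\Lambda}$ in all cases. If $\ell\le\Lambda^2$ and $\nu_0<\nu_i\le0$, the first paragraph gives the bound $\Lambda^C$.

It remains to consider $i=0$ and $\ell\le\Lambda^2$. By Lemma \ref{phase}, the expanding component of the data of $u_a$ at $R$ is at least $c|A_\ell|\Lambda^{-4}$, while $|u_a|\le C|A_\ell|$ on $[\rho_1,R]$. We add to $\hat u_a$ the multiple of $u_a$ which cancels its expanding component at $R$. The Wronskian is unchanged, and the new solution is bounded by $\Lambda^C$.
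\end{proof}

\subsection{Spectral confinement}
Let $\mathcal D=\{\rho<\Lambda\}$ and $\mathcal S=\{\Lambda-1<\rho<\Lambda\}$. The point of the next result is that it is uniform in the potential outside $\mathcal D$.

\begin{prop}\label{confine}
The following holds for all small $\delta$. Suppose that $\bar{\mathcal D}\subset\Omega_n$ and that $V\in L^\infty(\Omega_n)$ equals $V_*+r^{-2}b$ on $\mathcal D$. Then there are $t\in(0,\Lambda^{-2})$ and $g\in L^\infty(K)$ with $\|g-g_0\|_\infty\le1$ such that the Dirichlet kernel of
$$-\Delta-V-r^{-2}(t1_{\mathcal S}+\eps g1_K)$$
has dimension $k$ and independent products.
\end{prop}
\begin{proof}
We identify functions on $\mathcal D$ as in (\ref{conj}), and regard $H=-\Delta-V$ as a symmetric form on $H^1_0(\Omega_n)$. Let $\sigma_a(\Phi)$ be the value at $\rho_1$ of the coefficient $u(\rho)$ of $\Phi$ in the channel $a$. Set
$$H_t=H+\sum_{a\in E}\sigma_a\otimes\sigma_a-t1_{\mathcal S}.$$

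{\bf Step 1.} An element of $\ker H_t$ which vanishes on $\mathcal S$ vanishes outside $\{\rho<\rho_1\}$ by unique continuation, and then everywhere by coercivity. Kernels for different $t$ are orthogonal in $L^2(\mathcal S)$. Hence $G_t=H_t^{-1}$ exists for all but countably many $t$.

For one such value $t_0$, the operator $T=1_{\mathcal S}G_{t_0}1_{\mathcal S}$ is compact and self-adjoint, and $1_{\mathcal S}G_t1_{\mathcal S}=T(I-(t-t_0)T)^{-1}$. So for unit vectors $\varphi,\varphi'\in L^2(\mathcal S)$ we have $\langle\varphi,G_t\varphi'\rangle=\sum_lc_l/(t_l-t)$, with $t_l$ real and $\sum|c_l|\le1$. Boole's inequality, the weak $L^1$ bound for such sums, gives
\begin{equation}\label{boole}
\big|\{t\in\R:\ |\langle\varphi,G_t\varphi'\rangle|>s\}\big|\le C/s
\end{equation}
with a universal constant.

{\bf Step 2.} For $a\in E$ put $\hat u_a=u_a$. For $a\notin E$ extend $\hat u_a$ to $(0,\rho_1)$ as $\hat u_a(\rho_1)u_a$. Let $\gamma_a=\sup_{[\Lambda-1,\Lambda]}|\hat u_a|$. Cut $\hat u_a$ off in the middle of $(\Lambda-1,\Lambda)$, and let $\hat\Phi_a$ be the corresponding function in the channel $a$. Then
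$$H_t\hat\Phi_a=\sigma_a+\varphi_a^t,\qquad\varphi_a^t=\varphi_a-t1_{\mathcal S}\hat\Phi_a.$$
The term $\sigma_a$ comes from the finite rank part of $H_t$ if $a\in E$, and from the jump of $\hat u_a'$ otherwise. The cut-off error $\varphi_a$ is supported in $\mathcal S$. Since the coefficient in (\ref{ode}) is bounded below, Caccioppoli's inequality gives $\|\varphi_a\|\le C\gamma_a$. It follows that
$$\Gamma_{aa'}:=\langle\sigma_{a'},G_t\sigma_a\rangle=\hat u_a(\rho_1)\delta_{aa'}-\langle\hat\Phi_{a'},\varphi^t_a\rangle+\langle G_t\varphi^t_{a'},\varphi^t_a\rangle.$$
We apply (\ref{boole}) to all pairs formed from the functions $\varphi_a$ and $1_{\mathcal S}\hat\Phi_a$. The number of channels with $|a|\le l$ grows polynomially in $l$, so the exceptional sets can be summed. We find $t\in(0,\Lambda^{-2})$ such that
\begin{equation}\label{Gamma}
|\Gamma_{aa'}-\hat u_a(\rho_1)\delta_{aa'}|\le C\Lambda^2|a|^C|a'|^C\gamma_a\gamma_{a'}\qquad\hbox{for all }a,a'.
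\end{equation}

Let $G^0$ be the Dirichlet Green operator of $H$ on $\{\rho<\rho_1\}$, extended by zero. For $\varphi\in L^2(K)$ we have $H_tG^0\varphi=\varphi-\sum_a\langle\varphi,\Phi_a\rangle\sigma_a$. Therefore, on $K$,
$$G_t\varphi=G^0\varphi+\sum_a\langle\varphi,\Phi_a\rangle G_t\sigma_a,\qquad G_t\sigma_a=\sum_{a'}\Gamma_{aa'}\Phi_{a'}.$$
We now combine (\ref{small}), (\ref{Gamma}) and Lemma \ref{green}. For $\ell>\Lambda^2$, the factor $e^{-c|a|}$ absorbs $e^{C\Lambda}$. For $a,a'\in E$ we obtain
\begin{equation}\label{three}
\|G_t\|_{L^2(K)\to L^2(K)}\le\Lambda^C,\qquad\|G_t\sigma_a-\Phi_a\|_{L^2(K)}\le\Lambda^C\eps,\qquad|\Gamma_{aa'}-\delta_{aa'}|\le\Lambda^C\eps^2.
\end{equation}

{\bf Step 3.} For $g$ in a bounded subset of $L^\infty(K)$, the inverse $G^g=(H_t-\eps g)^{-1}$ exists, by (\ref{scales}) and (\ref{three}). The kernel of $H-t1_{\mathcal S}-\eps g$ consists of the functions $\sum_{a\in E}x_aG^g\sigma_a$ with $x$ in the kernel of the symmetric matrix
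$$M_\delta(g)=\eps^{-1}\big(\langle\sigma_{a'},G^g\sigma_a\rangle-\delta_{aa'}\big)_{a,a'\in E}.$$
By the resolvent identity, the entries of this matrix are
$$\eps^{-1}(\Gamma_{aa'}-\delta_{aa'})+\big\langle G_t\sigma_{a'},\,g(I-\eps G_tg)^{-1}G_t\sigma_a\big\rangle_{L^2(K)}.$$
So (\ref{three}) shows that $M_\delta\to M$ in $C^1$ on bounded sets as $\delta\to0$, uniformly in $n$ and $V$.

The symmetric matrices of corank $k$ form a manifold, whose normal space at $M(g_0)$ is the space of symmetric forms on $\ker M(g_0)$. By Lemma \ref{trans}, the map $M$ is transverse to this manifold at $g_0$. Hence $M_\delta(g)$ has corank $k$ for some $g=g_0+o(1)$. The corresponding kernels converge in $L^2(K)$ to $\ker M(g_0)$, so they have independent products for small $\delta$.
\end{proof}

\subsection{Realization by a nearby profile}
Lemma \ref{barrier} does not apply to the mirror, because $\delta\Lambda$ is large. We have to use its oscillation. For $z=z(r,y)$ put
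$$\mathcal Az=r^2(\Delta z+2\nabla\log v_*\cdot\nabla z)=r^2\Big(z_{rr}+\frac{D-1}rz_r+\Delta_yz\Big),\qquad D=d+\frac43.$$

\begin{lem}\label{corr}
There is a smooth complex function $w(r,y)$ such that $|w|+r|\nabla w|\le C$ and $\mathcal Aw=e^{2i\omega\rho}+O(e^{-2\rho})$.
\end{lem}
\begin{proof}
Let $\tau=\log(2\cosh\rho)$, $\varsigma=\log r$, $p=e^{\varsigma-\tau}\in(0,1)$ and $s=\frac N2-\frac13$. On functions of $(\tau,\varsigma)$,
$$\mathcal A=(\partial_\varsigma-\partial_\tau)^2+(D-2)(\partial_\varsigma-\partial_\tau)+4p\,\partial_\tau(\partial_\varsigma+s)+4e^{-2\tau}(\partial_\tau-\partial_\tau^2).$$
The first three terms send $w=e^{i\omega(\tau+\varsigma)}\Xi(p)$ to $e^{2i\omega\tau}$ provided that
$$p(1-p)\Xi''+\big(\tfrac D2-(s+1)p\big)\Xi'+i\omega(s+i\omega)\Xi=\tfrac14p^{-1-i\omega}.$$
This hypergeometric operator has exponents $0,1-\frac D2$ at $p=0$ and $0,1-\frac j2$ at $p=1$. So there is a solution equal to $p^{-i\omega}$ times an analytic function near $0$, and there is a solution analytic near $1$. The homogeneous solution ${}_2F_1(-i\omega,s+i\omega;\frac D2;p)$ is analytic at $0$. Its series does not terminate and has radius of convergence $1$, so it is not analytic at $1$. Adding a suitable multiple of it to the first solution, we make that solution analytic at $1$. Then $\Xi$, $p\Xi'$ and $p^2\Xi''$ are bounded. Since $\tau=\rho+O(e^{-2\rho})$, the lemma follows.
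\end{proof}

\noindent{\bf Proof of Proposition \ref{cyl}:} We choose first $b_0$ small, then $\delta$ small, and then $n$ large. Let $\zeta(\rho)$ be a cut-off equal to $1$ on $[R,\Lambda]$ and supported in $[R-1,\Lambda+1]$, with uniformly bounded derivatives. Put
$$\tilde v=v_nz,\qquad z=1+\tfrac\delta2\,\zeta\operatorname{Im}(e^{-2i\omega R}w),\qquad\tilde V=2\Delta\tilde v/\tilde v.$$
Then $\tilde v=v_{\tilde V}$. The potentials $\tilde V$ and $V_n$ agree outside the support of $\zeta$, and on this support $r^2(\tilde V-V_n)\to2\mathcal Az/z=O(\delta)$ uniformly as $n\to\infty$. Hence, for large $n$, we have $F_{\tilde V}/F_n=1+O(\delta)$ in $\Omega_n$, and
$$r^2(\tilde V-V_*)=O(\delta)\ \hbox{ on }\{\rho\le R\},\qquad r^2(\tilde V-V_*)=b+O(\delta^2)\ \hbox{ on }\{R\le\rho\le\Lambda\}.$$

Replace $\tilde V$ by $V_*+r^{-2}b$ on $\mathcal D$. Add an arbitrarily small rough function on a ball outside $\mathcal D$. Finally add the term $r^{-2}(t1_{\mathcal S}+\eps g1_K)$ given by Proposition \ref{confine}. The resulting potential $V$ is rough and has the required kernel.

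We compare $V$ with $\tilde V$ by Lemma \ref{barrier}. On $\mathcal D$, the function $\tilde v$ is comparable to $r^{2/3}$, the potential $\tilde V$ is comparable to $r^{-2}$, and $|\log r|\le\rho$. So for $\varrho\le\Lambda$ the set $\{\rho\le\varrho\}$ meets $O(1+\varrho)$ dyadic levels of $\tilde v$. Apart from the rough term, we get
$$\sum\eta_s\le C_0\|b_0\|_\infty+C\big(\eps+\delta R+(\delta^2+\Lambda^{-2})\Lambda\big)\le C_0\|b_0\|_\infty+C\delta^{1/4},$$
where $C_0$ depends only on $h$. This is as small as we wish, and Lemma \ref{barrier} completes the proof.\qed

\section{The multiplicity result}
\noindent{\bf Proof of Theorem \ref{main}:} By the implicit function theorem, nondegenerate solutions persist under changes of $F$ which are small in $L^q$. So $\mathcal O_m$ is open, and to show that $f\in\mathcal O_m$ it suffices to find the $m$ solutions at one voltage. The sets $\mathcal O_m$ decrease with $m$, so we may assume that $m\ge4$ is a power of $2$.

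The profiles given by Theorem \ref{alt} are dense in $\mathcal F$. Let $f$ be one of them, and let $0<\eta<\min f$. By Lemma \ref{exist} there is a touchdown sequence, and a subsequence satisfies (R) or (C). In case (R) we apply Proposition \ref{radial}. In case (C) we apply Proposition \ref{cyl} with $k=m(m+1)/2$, and then Lemma \ref{BU}. In both cases we obtain $\lam>0$ and a rough profile $F=\lam(f+g)$, with $\|g\|_\infty<\eta$, for which $(P_F)$ has $m$ distinct solutions with $\min v<1/m$.

By Lemma \ref{nondeg} we may assume that these solutions are nondegenerate. Extend $g$ by zero and mollify it. The mollifications $\tilde g$ satisfy $\|\tilde g\|_\infty<\eta$ and converge to $g$ in $L^q$, so the $m$ solutions persist. Thus $f+\tilde g\in\mathcal O_m$, and $\mathcal O_m$ is dense. The last statement follows from Baire's theorem.\qed

\section{Appendix}
\noindent{\bf Proof of Proposition \ref{grad}:} Recall that the admissible $\lam$ are bounded.

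{\bf Step 1.} Suppose that $M_n=\max v_n^{1/2}|\nabla v_n|\to\infty$, the maximum being attained at $x_n$. Put $r_n=v_n(x_n)^{3/2}/M_n\to0$ and $w_n(x)=v_n(x_n+r_nx)/v_n(x_n)$. Then
$$\Delta w_n=M_n^{-2}F_nw_n^{-2},\qquad w_n^{1/2}|\nabla w_n|\le1,\qquad w_n(0)=|\nabla w_n(0)|=1,$$
where $F_n\le C$ and $|\nabla F_n|\le CF_n$. A subsequence converges locally uniformly to a subharmonic function $w\ge0$, defined on $\R^N$ or on a closed half-space. The function $w^{3/2}$ is Lipschitz. The convergence is $C^1$ where $w>0$, so $w$ is not constant.

The measures $\Delta w_n$ are locally bounded. By the Cauchy--Schwarz inequality, $w_n\Delta w_n=M_n^{-2}F_n/w_n\to0$ in $L^1_{loc}$. Hence $w\Delta w=0$. The identity $\Delta w_n^2=2|\nabla w_n|^2+2w_n\Delta w_n$ then shows that $w_n\to w$ strongly in $H^1_{loc}$. Multiplying the equation by $X\cdot\nabla w_n$ and passing to the limit, we get
\begin{equation}\label{stat}
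\int|\nabla w|^2\dv X-2DX(\nabla w,\nabla w)=0
\end{equation}
for vector fields $X$ with compact support in the interior. The Liouville theorem in \cite[Section 2]{DWW} states that a nonnegative function on $\R^N$ which is globally H\"older continuous with exponent less than $1$, and satisfies $w\Delta w=0$ and (\ref{stat}), is constant. So the limit domain is a half-space, which we take to be $\{x_N\ge0\}$.

{\bf Step 2.} On the boundary, $w$ equals its maximum $c>0$. Put $z=c-w$. Then $0\le z\le c$, the function $z$ is superharmonic, and it is smooth near the boundary, where $g=\partial_Nz\ge0$ is bounded. For vector fields $X$ and functions $\zeta\ge0$ with compact support in $\R^N$, and for boundary points $x'$, we have
\begin{gather}
\int|\nabla z|^2\dv X-2DX(\nabla z,\nabla z)=\int_{\{x_N=0\}}g^2X_N,\label{A1}\\
\int|\nabla z|^2\zeta\le c\int_{\{x_N=0\}}g\zeta+2c\int z|\Delta\zeta|,\label{A2}\\
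R^{-N-2}\int_{B_R^+(x')}z\,x_N\le Cg(x').\label{A3}
\end{gather}
The first follows from (\ref{stat}). The second follows by testing $-\Delta z\ge0$ with $z\zeta\le c\zeta$. The third is the mean value inequality on half-balls. Put
$$e(R)=R^{2-N}\int_{B_R^+}|\nabla z|^2,\qquad\hat e(R)=R^{2-N}\int_{B_{2R}^+\setminus B_R}|\nabla z|^2,\qquad k(R)=R^{3-N}\int_{|x'|<R}g^2.$$
By (\ref{A1}) with $X=\zeta e_N$, and by (\ref{A2}),
$$k(R)\le C\hat e(R)\le Ce(2R)\le C+Ck(4R)^{1/2}.$$
Since $k(R)\le CR^2$, iteration shows that $k$ and $e$ are bounded. If $N=2$ this gives $g=0$, and so $z=0$ by (\ref{A3}), a contradiction.

{\bf Step 3.} Let $N\ge3$. With radial fields, (\ref{A1}) shows that $e$ is nondecreasing and that $\int|x|^{2-N}z_r^2<\infty$, where $z_r$ is the radial derivative. As in the boundary regularity theory of harmonic maps \cite{SU}, we next use a field which is conformal on each sphere:
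$$X=\zeta(|x|)\,|x|^{3-N}\big(e_N-x_Nx/|x|^2\big).$$
Here $\zeta=1$ on $[1,R]$, $\zeta=0$ outside $[\frac12,2R]$, and $|\zeta'|\le C/|x|$. The integrand on the left of (\ref{A1}) is
$$-(N-3)\zeta\,x_N|x|^{1-N}\big(|\nabla z|^2-z_r^2\big)+O\big(|x|^{2-N}|z_r||\nabla z|\big).$$
Hence $\int_{1<|x'|<R}|x'|^{3-N}g^2\le C\sqrt{\log R}$ for large $R$. So there are radii $R_n\to\infty$ such that this integral, taken over $\{R_n/2<|x'|<4R_n\}$, tends to $0$. By (\ref{A3}) and the bound $z\le c$, we have $z(R_n\,\cdot)\to0$ in $L^1_{loc}$. Then (\ref{A2}) gives $\hat e(R_n)\to0$, and so $k(R_n)\to0$. Using (\ref{A2}) again we get $e(R_n/2)\to0$. As $e$ is nondecreasing, $z\equiv0$. This contradiction proves the proposition.\qed

\end{document}
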